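\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newcommand{\C}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpartial}{\boldsymbol{\partial}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\sh}{\square\,\C_{n-1}}
\newcommand{\csh}{\square^{c}\C_{n-1}}
\newcommand{\Proof}{\noindent\textbf{Proof }}
\newcommand{\sqbox}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Thin Elements and Connections \\ by One-sided Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Higgins's theorem that thin structures on a
cubical $n$-category are equivalent to sets of connections. It also
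yields his results that the thin elements are the composites of
degeneracies and connections, that commutative shells are closed
under composition, and that each commutative shell has exactly one
thin filler. All of these follow from one proposition: when composites
of connections are filtered by the largest index used, an elementary
folding lowers the filtration by one step.
\end{abstract}

\section*{Introduction}

Thin structures on double categories were studied by Spencer and Wong
\cite{SW}, and Brown and Mosa \cite{BM} showed that they amount to
pairs of connections. Higgins \cite{H} proved the corresponding
theorem in every dimension, together with the facts about thin
elements and commutative shells on which it rests. The groupoid case
of these facts is in \cite{BH}. For categories they can also be
obtained from the equivalence between cubical and globular
$\omega$-categories \cite[Section 9]{ABS}, and Steiner \cite{St} has
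treated thin fillers in cubical nerves by means of chain complexes.
Higgins's argument, which uses only the cubical laws, is the simplest
earlier one known to us.

Here we prove his theorem (Theorem \ref{T:main}) and the accompanying
results (\ref{T:thin}--\ref{T:fill}), with his definitions and in the
same generality. We keep his folding operation $\Psi$ and his formulae
for folding a composite, which are proved again in Lemma \ref{L:comp}.
What changes is the direction of the argument. Higgins begins with the
elements that fold to degeneracies and arrives at their generators at
the end. We begin with the sets $T_k$ generated by the connections of
index at most $k$, and we fold one face at a time.

This removes the two long calculations in \cite{H}. The first
constructs a cube with prescribed shell and prescribed folding
\cite[Theorem 1.4 and Lemma 1.5]{H}. We do not need it: a commutative
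shell turns out to be a composite of generators, and the same
expression, read in the category itself, is a thin filler. The second
evaluates $\psi_i\psi_{i+1}\Gamma_i^\alpha$
\cite[Lemma 2.3(iii)]{H}. We need only know that a certain element lies
in $T_i$, and this follows by cancelling one connection. The formulae
for moving foldings past degeneracies and connections
\cite[Lemmas 1.1 and 2.3(ii)]{H} are not needed either. Beyond the
definitions, which include the standard category structure on shells,
nothing is assumed.

\section{Folding one face of a cube}

We use the definitions of \cite[Section 2]{ABS}. A \emph{cubical
$n$-category} $\C=(\C_0,\ldots,\C_n)$ has faces $\partial_i^\alpha$
$(\alpha=\pm)$ and degeneracies $\eps_i$ satisfying the cubical
identities. Each $\C_m$ has category structures
$\circ_1,\ldots,\circ_m$, where $\circ_i$ has source $\partial_i^-$,
target $\partial_i^+$ and identities $\eps_i a$. These satisfy the
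interchange law, and faces and degeneracies preserve the compositions
in other directions, with the usual shift of index. \emph{Connections}
are maps $\Gamma_i^\alpha:\C_{m-1}\to\C_m$ $(1\leqslant i<m\leqslant n)$
such that
\begin{gather}
\partial_i^\alpha\Gamma_i^\alpha=\partial_{i+1}^\alpha\Gamma_i^\alpha
 =\mathrm{id},\qquad
\partial_i^{-\alpha}\Gamma_i^\alpha=\partial_{i+1}^{-\alpha}\Gamma_i^\alpha
 =\eps_i\partial_i^{-\alpha}; \tag{C1}\\[1ex]
\partial_j^\beta\Gamma_i^\alpha=\Gamma_i^\alpha\partial_{j-1}^\beta
 \ \ (j>i+1),\qquad
\partial_j^\beta\Gamma_i^\alpha=\Gamma_{i-1}^\alpha\partial_j^\beta
 \ \ (j<i); \tag{C2}\\[1ex]
\begin{gathered}
\Gamma_i^\alpha\eps_j=\eps_{j+1}\Gamma_i^\alpha\ \ (i<j),\qquad
\Gamma_i^\alpha\eps_j=\eps_j\Gamma_{i-1}^\alpha\ \ (i>j),\\
\Gamma_i^\alpha\eps_i=\eps_i\eps_i=\eps_{i+1}\eps_i;
\end{gathered} \tag{C3}\\[1ex]
\Gamma_k^\beta\Gamma_i^\alpha=\Gamma_i^\alpha\Gamma_{k-1}^\beta
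 \quad(k>i+1,\text{ or }k=i+1\text{ and }\beta=\alpha); \tag{C4}\\[1ex]
\Gamma_i^+a\circ_i\Gamma_i^-a=\eps_{i+1}a,\qquad
\Gamma_i^+a\circ_{i+1}\Gamma_i^-a=\eps_ia; \tag{C5}\\[1ex]
\begin{gathered}
\Gamma_i^+(a\circ_ib)=\Gamma_i^+a\circ_i(\eps_ia\circ_{i+1}\Gamma_i^+b),\\
\Gamma_i^-(a\circ_ib)=(\Gamma_i^-a\circ_{i+1}\eps_ib)\circ_i\Gamma_i^-b;
\end{gathered} \tag{C6}\\[1ex]
\Gamma_i^\alpha(a\circ_jb)=
\begin{cases}
\Gamma_i^\alpha a\circ_j\Gamma_i^\alpha b&(j<i),\\
\Gamma_i^\alpha a\circ_{j+1}\Gamma_i^\alpha b&(j>i).
\end{cases} \tag{C7}
\end{gather}
In (C6), the transport laws, an identity factor has been omitted from
the usual $2\times2$ arrays. A \emph{composite} will mean any element
obtained by finitely many compositions, in any directions.

In this section and the next, $\C$ is a cubical $n$-category with
connections, where $n\geqslant1$. The results apply to
$\omega$-categories by truncation. For $x\in\C_n$ and
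$1\leqslant k\leqslant n-1$ define the \emph{one-sided foldings}
$$
\psi_k^+x=\Gamma_k^+\partial_{k+1}^-x\circ_{k+1}x,\qquad
\psi_k^-x=x\circ_{k+1}\Gamma_k^-\partial_{k+1}^+x .
$$
Thus $\psi_k^\alpha$ attaches to $x$ the element
$\Gamma_k^\alpha\partial_{k+1}^{-\alpha}x$. Operations of this kind
occur among the elementary moves of Gaucher \cite{G}. The foldings
used in \cite{H} are
$$
\psi_k=\psi_k^+\psi_k^-=\psi_k^-\psi_k^+,\qquad
\Psi=\psi_1\psi_2\cdots\psi_{n-1}.
$$
The first lemma shows how to undo a one-sided folding. Its parts (i)
and (ii) are the two halves of the $3\times3$ array in
\cite[Lemma 1.5]{H}.

\begin{lemma}\label{L:unfold}
For all $x,y\in\C_n$ we have
\begin{enumerate}[\rm (i)]
\item $x=(\eps_k\partial_k^-x\circ_{k+1}\Gamma_k^+\partial_{k+1}^+x)
       \circ_k\psi_k^-x$;
\item $y=\psi_k^+y\circ_k
       (\Gamma_k^-\partial_{k+1}^-y\circ_{k+1}\eps_k\partial_k^+y)$;
\item $x\circ_{k+1}y=(\eps_k\partial_k^-x\circ_{k+1}\psi_k^+y)\circ_k
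       (\psi_k^-x\circ_{k+1}\eps_k\partial_k^+y)$, if the left side
       is defined.
\end{enumerate}
\end{lemma}

\Proof Suppose that $\partial_{k+1}^+x=\partial_{k+1}^-y=a$. By (C1),
neighbouring entries of the array
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}\hline
\eps_k\partial_k^-x&\Gamma_k^+a&y\\ \hline
x&\Gamma_k^-a&\eps_k\partial_k^+y\\ \hline
\end{array}
$$
can be composed, by $\circ_{k+1}$ along rows and by $\circ_k$ down
columns. By (C5) the columns compose to $x$, $\eps_{k+1}a$ and $y$, so
the interchange law gives (iii). The first two columns make sense for
any $x$ and give (i). The last two make sense for any $y$ and give
(ii). \sqbox

\begin{lemma}\label{L:comp}
The element $\psi_k(x\circ_jy)$ is a composite of $\psi_kx$, $\psi_ky$
and elements of $\eps_k\C_{n-1}$.
\end{lemma}

\Proof If $j\ne k,k+1$, the maps
$\Gamma_k^\alpha\partial_{k+1}^{-\alpha}$ preserve $\circ_j$ by (C7),
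so interchange gives $\psi_k(x\circ_jy)=\psi_kx\circ_j\psi_ky$. If
$j=k+1$, apply Lemma \ref{L:unfold}(iii) to the right side of
$\psi_k(x\circ_{k+1}y)=\psi_k^+x\circ_{k+1}\psi_k^-y$. If $j=k$, then
(C6) and interchange give
\begin{equation*}
\psi_k(x\circ_ky)=(\psi_kx\circ_{k+1}\eps_k\partial_{k+1}^+y)\circ_k
 (\eps_k\partial_{k+1}^-x\circ_{k+1}\psi_ky). \tag*{$\Box$}
\end{equation*}

We also recall the standard construction of shells, in terms of which
the main theorem is stated (see \cite[Section 5]{BH} for groupoids and
\cite[Section 2.2]{L} for categories). The set $\sh$ of
\emph{$n$-shells} consists of the families
$\s=(s_i^\alpha)_{1\leqslant i\leqslant n,\ \alpha=\pm}$ in $\C_{n-1}$
with $\partial_j^\beta s_i^\alpha=\partial_{i-1}^\alpha s_j^\beta$ for
$j<i$. Put $\partial_i^\alpha\s=s_i^\alpha$. The laws giving the faces
of a degeneracy, a connection and a composite are taken as the
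definitions of shells $\beps_ia$, $\bGamma_i^\alpha a$ and
$\s\circ_i\s'$. With these operations $(\C_0,\ldots,\C_{n-1},\sh)$ is
a cubical $n$-category with connections, each law being checked face
by face. Two things are immediate from the definition. It uses only
the structure of $\C$ below dimension $n$. Also, the map
$\bpartial:\C_n\to\sh$ sending a cube to the family of its faces
preserves all the operations, and hence all the foldings.

\section{Thin elements and their shells}

As in \cite{H}, an element $x\in\C_n$ is called \emph{thin} when
$\Psi x\in\eps_1\C_{n-1}$, and an $n$-shell $\s$ is called
\emph{commutative} when $\partial_1^-\Psi\s=\partial_1^+\Psi\s$.

It is convenient to write $\Gamma_0^+=\Gamma_0^-=\eps_1$. The first
law in (C2) then holds for $i=0$, and by (C3) so does (C4), for all
$k\geqslant1$ and all signs. For $0\leqslant k\leqslant n-1$ let
$$
T_k=\{\text{composites of elements }\Gamma_i^\alpha a
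 \text{ with }0\leqslant i\leqslant k,\ a\in\C_{n-1}\}\subseteq\C_n .
$$
These sets increase with $k$ and have the following properties.
\begin{enumerate}[(a)]
\item $T_0=\eps_1\C_{n-1}$. Indeed, when $\eps_1a\circ_j\eps_1b$ is
defined, it is $\eps_1a$ for $j=1$ and $\eps_1(a\circ_{j-1}b)$ for
$j>1$.
\item $\eps_k\C_{n-1}\subseteq T_{k-1}$ for $1\leqslant k\leqslant n$.
For $k>1$ this follows from the first law in (C5).
\item If $k\geqslant1$ and $\psi_k^\alpha x\in T_k$, then $x\in T_k$.
This follows from (b) and Lemma \ref{L:unfold}(i), (ii).
\end{enumerate}

\begin{prop}\label{P:key}
Let $x\in\C_n$ and $1\leqslant k\leqslant n-1$. Then $x\in T_k$ if and
only if $\psi_kx\in T_{k-1}$.
\end{prop}

\Proof If $\psi_kx\in T_{k-1}$, then $x\in T_k$ by two applications of
(c). For the converse, Lemma \ref{L:comp} and (b) show that
$\{x:\psi_kx\in T_{k-1}\}$ is closed under composition. We may
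therefore take $x=\Gamma_i^\alpha a$ with $i\leqslant k$.

Suppose that $i=k$. Then $\psi_k^{-\alpha}x=\eps_ka$ by (C1) and (C5).
The element which $\psi_k^\alpha$ attaches to $\eps_ka$ is an identity
for $\circ_{k+1}$, by (C3). Hence $\psi_kx=\eps_ka\in T_{k-1}$.

Suppose that $i<k$. Then $x\in T_i\subseteq T_{k-1}$ and, by (C2),
$$
\psi_kx=\Gamma_k^+\Gamma_i^\alpha\partial_k^-a\circ_{k+1}x\circ_{k+1}
 \Gamma_k^-\Gamma_i^\alpha\partial_k^+a .
$$
So it suffices to show that each element
$w=\Gamma_k^\beta\Gamma_i^\alpha b$ lies in $T_i$. By (C4), $w$ is a
generator of $T_i$, except possibly when $k=i+1\geqslant2$ and
$\beta=-\alpha$. In that case put $u=\Gamma_i^\alpha b$. By (C1) and
(C4), the element which $\psi_i^\alpha$ attaches to
$w=\Gamma_k^{-\alpha}u$ is $\Gamma_i^\alpha u=\Gamma_k^\alpha u$.
Therefore, by (C5) and (C3),
$$
\psi_i^\alpha w=\Gamma_k^+u\circ_k\Gamma_k^-u=\eps_{k+1}u
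 =\Gamma_i^\alpha\eps_kb\in T_i ,
$$
and $w\in T_i$ by (c). \sqbox

\begin{theorem}\label{T:thin}
The thin elements of $\C_n$ are exactly the composites of elements
$\eps_ia$ and $\Gamma_i^\alpha a$ with $a\in\C_{n-1}$.
\end{theorem}

\Proof By (b) these composites form the set $T_{n-1}$. By Proposition
\ref{P:key}, $x\in T_{n-1}$ if and only if
$\Psi x\in T_0=\eps_1\C_{n-1}$. \sqbox

\begin{corollary}\label{C:shell}
The commutative $n$-shells are exactly the composites of shells
$\beps_ia$ and $\bGamma_i^\alpha a$ with $a\in\C_{n-1}$. In particular
they are closed under composition.
\end{corollary}

\Proof By Theorem \ref{T:thin} applied to shells, it is enough to show
that $\s$ is commutative if and only if $\Psi\s\in\beps_1\C_{n-1}$.
The `if' part is clear. Conversely, let $\Psi\s=(t_i^\alpha)$ with
$t_1^-=t_1^+=u$, and let $1\leqslant k\leqslant n-1$. The face map
$\partial_{k+1}^\alpha$ commutes with $\psi_1,\ldots,\psi_{k-1}$ by
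(C2), and $\partial_{k+1}^\alpha\psi_k$ takes values in
$\eps_k\C_{n-2}$ by (C1). Hence
$$
t_{k+1}^\alpha\in\psi_1\cdots\psi_{k-1}\eps_k\C_{n-2}
 \subseteq\eps_1\C_{n-2},
$$
by (b) and Proposition \ref{P:key} in dimension $n-1$. It follows that
$t_{k+1}^\alpha=\eps_1\partial_1^-t_{k+1}^\alpha
=\eps_1\partial_k^\alpha u$. Thus $\Psi\s=\beps_1u$. \sqbox

\begin{theorem}\label{T:fill}
The map $\bpartial$ is a bijection from the thin elements of $\C_n$ to
the commutative $n$-shells.
\end{theorem}

\Proof The map $\bpartial$ sends the generators in Theorem
\ref{T:thin} onto those in Corollary \ref{C:shell}, and it preserves
composites. Moreover $x\circ_jy$ is defined whenever
$\bpartial x\circ_j\bpartial y$ is, since this is a condition on
faces. So $\bpartial$ maps the thin elements onto the commutative
shells.

Let $x$ and $y$ be thin, with the same shell. Their images under any
sequence of one-sided foldings again have the same shell. In
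particular $\Psi x=\eps_1\partial_1^-\Psi x=\eps_1\partial_1^-\Psi y
=\Psi y$. By Lemma \ref{L:unfold}(i), (ii), a cube is determined by
its shell and its image under any one $\psi_k^\alpha$. Removing the
one-sided factors of $\Psi$ in turn, we obtain $x=y$. \sqbox

\noindent\textbf{Remark } Proposition \ref{P:key} identifies $T_k$
with the set of $x$ such that $\psi_1\cdots\psi_kx\in\eps_1\C_{n-1}$.
These are the `$k$-thin' elements over which Higgins carries out his
induction for composites \cite[Proposition 2.2(ii)]{H}. The use of
(C4) and (C5) at the end of our proof corresponds to one step of his
calculation in \cite[Lemma 2.3(iii)]{H}. Property (c) is what makes
the rest of that calculation unnecessary.

\section{Connections and thin structures}

Now let $\C=(\C_0,\ldots,\C_n)$ be a cubical $n$-category for which
connections are given only on $(\C_0,\ldots,\C_{n-1})$. The shells in
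$\sh$, their connections and their foldings are still defined, and
Corollary \ref{C:shell} applies, since it concerns only the shells.
The set $\csh$ of commutative $n$-shells is therefore the top
dimension of a cubical $n$-category with connections.

\medskip
\noindent\textbf{Definition} \cite{H} A \emph{thin structure} is a map
$\theta:\csh\to\C_n$ which, together with the identity maps of
$\C_0,\ldots,\C_{n-1}$, forms a morphism of cubical $n$-categories.
That is,
$$
\bpartial\theta\s=\s,\qquad\theta\beps_ia=\eps_ia,\qquad
\theta(\s\circ_i\s')=\theta\s\circ_i\theta\s' .
$$

Given a thin structure $\theta$, put
\begin{equation*}
\Gamma_i^\alpha a=\theta\bGamma_i^\alpha a
 \qquad(a\in\C_{n-1},\ 1\leqslant i\leqslant n-1). \tag{$*$}
\end{equation*}
Each instance of (C1)--(C7) involving these new maps either specifies
a face of $\Gamma_i^\alpha a$ or equates two composites of
degeneracies and connections in $\C_n$. The same instance holds in
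$\csh$, and $\theta$ carries it to $\C_n$. So $(*)$ extends the given
connections to $\C$. By Corollary \ref{C:shell}, $\theta$ is
determined by these connections and its image consists of the
composites of the $\eps_ia$ and $\Gamma_i^\alpha a$. By Theorem
\ref{T:thin} these composites are the thin elements.

Every extension of the connections to $\C$ arises in this way. For,
given one, let $\theta$ be the inverse of the bijection in Theorem
\ref{T:fill}. The thin elements include the $\eps_ia$ and
$\Gamma_i^\alpha a$ and are closed under composition, and $\bpartial$
preserves all these operations. Hence $\theta$ is a thin structure
satisfying $(*)$.

Finally, the correspondence is natural. Let $\C$ and $\C'$ have thin
structures $\theta$ and $\theta'$, and let $f:\C\to\C'$ be a morphism
of cubical $n$-categories preserving the connections below dimension
$n$. Applying $f$ to each face gives a map $f_*$ of shells which
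preserves all the operations, and hence preserves commutativity. By
Corollary \ref{C:shell}, the equation $f\theta=\theta'f_*$ holds if
and only if it holds on the shells $\bGamma_i^\alpha a$, that is, if
and only if $f$ preserves the connections $(*)$. We have proved:

\begin{theorem}[{Higgins \cite[Theorem 3.1]{H}}]\label{T:main}
Let $\C$ be a cubical $n$-category with connections given on
$(\C_0,\ldots,\C_{n-1})$. Formula $(*)$ defines a natural bijection
from the thin structures $\theta:\csh\to\C_n$ to the families
$\Gamma_i^\pm:\C_{n-1}\to\C_n$ which extend the given connections to
connections on $\C$. The image of $\theta$ is the set of elements that
are thin for the corresponding connections. \hfill$\Box$
\end{theorem}

\end{document}
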